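\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\spinc}{${\rm Spin}^c$ }
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{A short proof of the cabling formula for $\nu^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu's cabling formula for the concordance invariant $\nu^+$. The proof applies to every positive cable, so it also removes the lower bound on the cabling parameter.
\end{abstract}

\section{Introduction}

The concordance invariant $\nu^+$ of Hom and Wu \cite{HomWu} is built from Rasmussen's local $h$-invariants \cite{Ras} and satisfies $\tau\le\nu^+\le g_4$. Wu \cite[Theorem 1.1]{Wu} gave a formula for its value on the cable $K_{p,q}$ when $q\ge(2\nu^+(K)-1)p-1$. We prove this formula by a shorter argument that does not need the inequality.

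\begin{thm}\label{main}
For every knot $K\subset S^3$ and all coprime $p,q>0$,
$$\nu^+(K_{p,q})=p\,\nu^+(K)+\frac{(p-1)(q-1)}{2}.$$
\end{thm}

\noindent
This recovers the following computation of the $4$-ball genus, due to Wu in the range above and to Sato \cite[Corollary 1.4]{Sato} in general.

\begin{cor}\label{fourball}
If $\nu^+(K)=g_4(K)$, then $\nu^+(K_{p,q})=g_4(K_{p,q})$ for all coprime $p,q>0$.
\end{cor}

\noindent
For an example of the theorem, let $K$ be any knot with $\nu^+(K)=1$. Then $\nu^+(K_{p,1})=p$. The case $p=2$ is the endpoint of Wu's range, and the cases $p>2$ lie outside it.

Wu's proof compares correction terms across $S^3_{pq}(K_{p,q})\cong S^3_{q/p}(K)\# L(p,q)$. Most of its work goes into matching the \spinc structures on the two sides, using a parity analysis and two identities for correction terms of lens spaces. The argument in the arXiv version of \cite{Wu} assumes $q\ge(2\nu^+(K)-1)p+1$: these correction terms determine $V_k(K_{p,q})$ only for $k\le pq/2$, whereas the stated endpoint requires $k=pq/2+1$. Sato \cite[Theorem 1.3]{Sato} deduced from Wu's theorem that the inequality $\ge$ in Theorem \ref{main} always holds. We use neither result. To our knowledge, the inequality $\le$ is new for $q$ below Wu's range.

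Our proof follows the plan that Van Cott \cite{VC} used for $\tau$. Band moves show that $\nu^+(K_{p,q})-(p-1)(q-1)/2$ is non-increasing in $q$. It therefore suffices to prove a lower bound for arbitrarily large $q$ and an upper bound for $q=1$. Each bound comes from placing two knot traces in one $4$-manifold, where \spinc structures are matched simply by evaluating $c_1$. Section 2 collects the background, Sections 3 and 4 prove the two bounds, and Section 5 combines them.

\section{The invariant $\nu^+$}

Let $\bbF=\Z/2\Z$ and $R=\bbF[[U]]$. We write $HF^-$ for the completed theory over $R$, with the generator of $HF^-(S^3)=R$ in degree $0$. For a knot $K$, let $A_k=C\{\max(i,j-k)\le0\}$ and $B=C\{i\le0\}$ be the usual completed subcomplexes of $CFK^\infty(K)$. The standard maps
$$v_k,h_k\colon H_*(A_k)\to H_*(B)=R$$
have images $U^{V_k}R$ and $U^{V_{-k}}R$ respectively, where $V_k=V_k(K)\ge0$, and
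$$\nu^+(K)=\min\{k\in\Z \mid V_k(K)=0\}.$$
This agrees with the definition through $HF^+$; see \cite{OSS,HomLidman}.

Let $X_N(K)$ be the trace of $N$-surgery on $K$, and let $\Sigma_K$ generate its second homology. Define the \spinc structure $\fs_k$ on $X_N(K)$ by
$$\langle c_1(\fs_k),\Sigma_K\rangle=2k-N.$$
The punctured trace induces a map $F_{X_N(K),\fs_k}\colon HF^-(S^3)\to HF^-(S^3_N(K))$. We use the following standard facts, none of which concerns cables.

\begin{itemize}
\item[(a)] $V_{k+1}\le V_k$ and $V_{-k}=V_k+k$ \cite{NiWu,HomWu}. In particular, $V_k=0$ exactly when $k\ge\nu^+$, and $\nu^+\ge0$.

\item[(b)] If a cobordism of genus $g$ joins the knots $J$ and $J'$, then $\nu^+(J')\le\nu^+(J)+g$. Indeed, $\nu^+$ is a concordance invariant bounded by $g_4$ \cite{HomWu}, and it is subadditive \cite[Theorem 1.4]{BCG}.

\item[(c)] Correction terms add under connected sum and are invariant under \spinc rational homology cobordism \cite{OSabsgr}. By \cite[Proposition 1.6]{NiWu}, for $N>0$ we have $d(S^3_{1/N}(K))=-2V_0$ and
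\begin{equation}\label{NW}
d(S^3_N(K),\fs_k)=\frac{(2k-N)^2-N}{4N}-2\max\{V_k,V_{N-k}\},\quad 0\le k<N.
\end{equation}
Since $\fs_k$ and $\fs_{k+N}$ agree on the boundary, (a) turns this into
\begin{equation}\label{corr}
d(S^3_N(K),\fs_k)=\frac14\left(\frac{(2k-N)^2}{N}-1\right)-2V_k,\quad |k|\le N/2.
\end{equation}

\item[(d)] Between rational homology spheres, a cobordism map $F_{W,\ft}$ has degree $(c_1(\ft)^2-2\chi(W)-3\sigma(W))/4$. A composite $F_{W_2,\ft_2}\circ F_{W_1,\ft_1}$ is the sum of the maps $F_{W_1\cup W_2,\ft}$ over all $\ft$ restricting to $\ft_1$ and $\ft_2$ \cite{OSfour}. A negative definite $2$-handle cobordism between rational homology spheres induces an isomorphism after inverting $U$ \cite[Section 9]{OSabsgr}.

\item[(e)] If $L$ is a lens space or $S^3$, then $HF^-(Y\#L)\cong HF^-(Y)\otimes_R HF^-(L)$ \cite[Theorem 6.2]{OSprop}. A $2$-handle cobordism $W_0$ between two such manifolds $L$, performed in the second summand, induces $\mathrm{id}\otimes F_{W_0}$ in each \spinc structure \cite[Proposition 4.4]{OSabsgr}.

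\item[(f)] The mapping cone formula (\cite{OSinteger}; for $HF^-$, \cite[Theorems 1.1 and 14.3]{MO}) gives an exact sequence
$$\prod_{k\in\Z}H_*(A_k)\xrightarrow{\ D\ }\prod_{k\in\Z}R\longrightarrow HF^-(S^3_N(K)),$$
where $D(x)_k=v_k(x_k)+h_{k-N}(x_{k-N})$. On the $k$th factor $R$, the second map is $F_{X_N(K),\fs_k}$.
\end{itemize}

By (f), the trace also detects the vanishing of $V_k$ for $k>N/2$, outside the range of (\ref{corr}). The next lemma makes this precise. It is modelled on the vanishing theorem of Hom and Lidman \cite{HomLidman} and on the analogous statement for $\widehat{HF}$ and $\nu$ of Hayden, Mark and Piccirillo \cite[Section 4]{HMP}; see also \cite{WuYang}.

\begin{lem}\label{vanish}
Let $K$ be any knot.
\begin{itemize}
\item[(i)] If $k\ge1$ and $V_k(K)=0$, then $F_{X_0(K),\fs_k}=0$.
\item[(ii)] If $2k\ge N$ and $F_{X_N(K),\fs_k}=0$, then $V_k(K)=0$.
\end{itemize}
\end{lem}

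\begin{proof}
(i) Choose $x$ with $v_k(x)=1$. Since $V_{-k}=k\ge1$, we have $h_k(x)\in UR$, so $v_k(x)+h_k(x)$ is a unit. For $N=0$, the $k$th factor $R$ therefore lies in the image of $D$.

(ii) By exactness, $1=v_k(x)+h_{k-N}(y)$ for some $x$ and $y$. Hence $V_k=0$ or $V_{N-k}=0$. As $N-k\le k$, either case gives $V_k=0$.
\end{proof}

\section{Traces of cable knots}

Let $\mu$ and $\lambda$ be the meridian and Seifert longitude on the boundary of a tubular neighborhood $N(K)$. The cable $K_{p,q}$ is the curve $p\lambda+q\mu$. Equivalently, it is the closure in $N(K)$ of the braid $(\sigma_1\cdots\sigma_{p-1})^q$, so attaching $p-1$ half-twisted bands raises $q$ by one.

The lower bound uses a rational homology cobordism found by Aceto, Golla, Larson and Lecuona \cite[Theorem 1.3]{AGLL}, following Cochran, Franklin, Hedden and Horn \cite{CFHH}. We construct it as the complement of one trace in another, which makes the \spinc structures visible.

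\begin{prop}\label{lower}
Let $n=\nu^+(K)$, $m\ge2n+2$ and $q=pm-1$. Then
$$\nu^+(K_{p,q})\ge pn+\frac{(p-1)(q-1)}{2}.$$
\end{prop}

\begin{proof}
Put $J=K_{p,q}$. Attaching $p-1$ bands to $J$ gives $p$ parallel $m$-framed copies of $K$, which bound $p$ parallel cores of the $2$-handle of $X_m(K)$. The bands and cores form a disk, bounded by $J$, in the complement of a slightly shrunken $0$-handle. Adding a neighborhood of this disk to the $0$-handle gives an embedding
$$X_N(J)\subset X_m(K),\qquad \Sigma_J=p\Sigma_K,\qquad N=p^2m.$$
The inclusion is an isomorphism on rational homology. By excision, its complement is a rational homology cobordism from $S^3_N(J)$ to $S^3_m(K)$.

The structure $\fs_{n-1}$ on $X_m(K)$ restricts to $\fs_k$ on $X_N(J)$, where
$$2k-N=p\bigl(2(n-1)-m\bigr),\qquad\text{that is,}\qquad k=p(n-1)+\frac{mp(p-1)}2.$$
We have $|n-1|\le m/2$, and hence $|k|\le N/2$, so (\ref{corr}) applies to both surgeries. Their correction terms agree by (c), and $(2k-N)^2/N=(2(n-1)-m)^2/m$. Therefore $V_k(J)=V_{n-1}(K)>0$, and
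$$\nu^+(J)\ge k+1=pn+\frac{(p-1)(pm-2)}{2}.\qedhere$$
\end{proof}

\section{Reducible surgery on $(p,1)$-cables}

In this section $J=K_{p,1}$, $Y=S^3_{1/p}(K)$ and $L=S^3_p(O)$, where $O$ is the unknot. We need one case of the classical reducible surgery \cite{Gordon}, together with the position of the core $K$ of $N(K)$ after the surgery.

\begin{lem}\label{red}
There is a diffeomorphism $S^3_p(J)\cong Y\#L$ taking the $0$-framed knot $K$ to the $0$-framed meridian of $O$ in the summand $L$.
\end{lem}

\begin{proof}
The torus $\partial N(K)$ induces the framing $p$ on $J$. The surgery thus compresses this torus to a sphere, and each side of the sphere is a side of the torus with a $3$-dimensional $2$-handle attached along $p\lambda+\mu$. The outside is a punctured $Y$. The inside, with its framed core $K$, does not depend on the knot type of $K$, so we may identify it by taking $K$ unknotted. In that case $Y=S^3$ and $J\cup K$ is a Hopf link.
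\end{proof}

\begin{prop}\label{upper}
$\nu^+(K_{p,1})\le p\,\nu^+(K)$.
\end{prop}

\begin{proof}
Put $n=\nu^+(K)$. If $n=0$, then $d(Y)=0$, so the correction terms of $S^3_p(J)\cong Y\#L$ have the same sum as those of $S^3_p(O)$. Summing (\ref{NW}) over $0\le k<p$ gives $V_0(J)=0$, as required.

Assume $n\ge1$. Let $Z$ be the cobordism obtained from $S^3\times[0,1]$ by attaching $2$-handles along $K$ and $J$, with framings $0$ and $p$. Then
$$\Sigma_K^2=0,\qquad \Sigma_K\cdot\Sigma_J=1,\qquad \Sigma_J^2=p,$$
and both ends of $Z$ are homology spheres. Let $\ft$ be the \spinc structure on $Z$ with
$$\langle c_1(\ft),\Sigma_K\rangle=2n,\qquad \langle c_1(\ft),\Sigma_J\rangle=2pn-p.$$
It restricts to $\fs_n$ on $X_0(K)$ and to $\fs_{pn}$ on $X_p(J)$. We compute $F_{Z,\ft}$ by attaching the handles in both orders.

\medskip
\emph{Attach $K$ first.} Lemma \ref{vanish}(i) gives $F_{X_0(K),\fs_n}=0$. The composition law along $S^3_0(K)$ then gives
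$$\sum_{j\in\Z}F_{Z,\,\ft+j\,PD(\Sigma_K)}=0.$$
The $j$th \spinc structure has $c_1^2=c_1(\ft)^2+8jn$, so the terms have distinct degrees. Hence $F_{Z,\ft}=0$.

\medskip
\emph{Attach $J$ first.} Let $W$ be the cobordism given by the remaining handle. Since $S^3_p(J)$ is a rational homology sphere, the composition law reads
$$F_{W,\ft}\circ F_{X_p(J),\fs_{pn}}=F_{Z,\ft}=0.$$
We claim that $F_{W,\ft}$ is an isomorphism. By Lemma \ref{red}, the handle is attached in the summand $L$, where it forms the cobordism $W_0\colon L\to S^3$ given by the punctured $X_p(O)$ with reversed orientation. By (e), it suffices to show that $F_{W_0,\ft}\colon R\to R$ is an isomorphism.

A generator of $H_2(W_0)$ has square $-p$ and is orthogonal to $\Sigma_J$, so it is $\pm(\Sigma_J-p\Sigma_K)$. On this class $c_1(\ft)$ takes the value $\mp p$. Thus $d(L,\ft)=(p-1)/4$ by (\ref{corr}), while $F_{W_0,\ft}$ is nonzero and has degree $(1-p)/4$ by (d). It therefore sends the generator to the generator, which proves the claim.

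\medskip
It follows that $F_{X_p(J),\fs_{pn}}=0$. Since $2pn\ge p$, Lemma \ref{vanish}(ii) gives $V_{pn}(J)=0$.
\end{proof}

\section{Proof of cabling formula}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K$ and $p$. For $q>0$ coprime to $p$, set
$$f(q)=\nu^+(K_{p,q})-\frac{(p-1)(q-1)}{2}.$$
If $q<q'$, then $K_{p,q'}$ is obtained from $K_{p,q}$ by attaching $(p-1)(q'-q)$ bands, which form a cobordism of genus $(p-1)(q'-q)/2$. So $f(q')\le f(q)$ by (b).

Given $q$, choose $m\ge2\nu^+(K)+2$ with $pm-1\ge q$. Propositions \ref{lower} and \ref{upper} give
$$p\,\nu^+(K)\le f(pm-1)\le f(q)\le f(1)\le p\,\nu^+(K).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{fourball}]
Join $p$ parallel copies of a minimal genus surface for $K$ in $B^4$ by $(p-1)q$ bands. The result is bounded by $K_{p,q}$ and has genus $p\,g_4(K)+(p-1)(q-1)/2$. By Theorem \ref{main}, this equals the lower bound $\nu^+(K_{p,q})$ for $g_4(K_{p,q})$.
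\end{proof}

\end{document}
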